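\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\sc Proof}.}{\hfill$\Box$\bigskip}
\newenvironment{proofof}[1]{\noindent{\sc Proof of #1}.}{\hfill$\Box$\bigskip}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\mk}{\operatorname{mk}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
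\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\act}{/\!\!/}

\begin{document}

\title{Hochschild cohomology of blocks, Galois conjugation and isotypies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Hochschild cohomology of every block of a finite group is defined over the prime field, and that isotypic blocks with abelian defect groups have isomorphic Hochschild cohomology. Both results come from lifting an isomorphism of centres to all degrees. As an application we determine the Hochschild cohomology of unipotent blocks of finite reductive groups at large primes, in agreement with Brou\'e's conjecture.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a $p$-modular system $(K,\cO,k)$ with $k=\overline{\FF}_p$, where $K$ has enough roots of unity for the finite groups under discussion. Let $B$ be a block of $\cO G$ and $kB$ the corresponding block of $kG$. The Hochschild cohomology $\HH^*(B)$ is a graded algebra, invariant under derived equivalence, with the centre $Z(B)$ in degree zero. The centre is governed by characters. Brou\'e showed in~\cite{br90} that a perfect isometry induces an isomorphism of centres, and Cliff, Plesken and Weiss showed in~\cite{cpw87} that $Z(kB)$ is always defined over $\FF_p$. The block itself need not be rational in this sense. Galois conjugate blocks are isotypic~\cite{ke12}, but they need not be derived equivalent~\cite{bk07}, and the smallest field of definition of a basic algebra can be arbitrarily large~\cite{eil22}.

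Less is known in positive degrees. Kessar and Linckelmann~\cite{kl12} bounded the degrees of generators and relations of $\HH^*(kB)$ in terms of the defect. The recent proof of Donovan's conjecture~\cite{oa26} implies that $\HH^*(kB)$ is defined over a finite field whose size is bounded in terms of the defect. It is natural to ask whether the sharper statements about the centre persist in all degrees.

\begin{question}\label{question}
\begin{enumerate}[(a)]
\item Is $\HH^*(kB)$ defined over $\FF_p$ for every block $B$?
\item Do isotypic blocks with abelian defect groups have isomorphic Hochschild cohomology algebras?
\end{enumerate}
\end{question}

Part (b) is the case relevant to Brou\'e's abelian defect group conjecture, whose character-theoretic form is known for many blocks where no derived equivalence has been constructed. We know of no earlier answer to either part, and in this paper we answer both positively.

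Our starting point is the method of Eaton and Livesey~\cite{el19,el20}. They realise Galois conjugation of blocks by the \emph{linear} map $g\mapsto g_pg_{p'}^p$, which is not multiplicative on $\ZZ G$ but is multiplicative on $Z(\ZZ G)$. In~\cite{el20} they apply this fact to subgroups of $G$ to show that the map is also multiplicative on the larger fixed point algebra $(\ZZ G)^N$, when $N\lhd G$ has $p$-power index. We do the same for the derived fixed points $H^*(G,RG)=\HH^*(RG)$, the subgroups now being the centralizers of $p$-subgroups.

For $m$ prime to $|G|$, the map $g\mapsto g^m$ is an automorphism of $RG$ as a module under conjugation. Let $\zeta_m$ denote this map and also the map it induces on $H^*(G,RG)$.

\begin{theorem}\label{power:theorem}
Let $G$ be a finite group, $R$ a commutative ring and $m$ an integer prime to $|G|$. Then $\zeta_m$ is an automorphism of the graded $R$-algebra $\HH^*(RG)$.
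\end{theorem}

Over $k$, Hochschild cohomology also carries the Gerstenhaber bracket, and the Batalin--Vilkovisky (BV) operator attached to the standard symmetrizing form. Galois descent now gives:

\begin{theorem}\label{rational:theorem}
Let $B$ be any block of $\cO G$.
\begin{enumerate}[(i)]
\item The graded algebra $\HH^*(B)$ is defined over $\ZZ_{(p)}$, and the BV algebra $\HH^*(kB)$ is defined over $\FF_p$.
\item If $B'$ is a Galois conjugate of $B$, then $\HH^*(B)\cong\HH^*(B')$ as graded $\cO$-algebras and $\HH^*(kB)\cong\HH^*(kB')$ as BV algebras over $k$.
\end{enumerate}
\end{theorem}

An isotypy also provides isomorphisms between centres of blocks of centralizers. Here there is no evident map on cohomology, and one has to be constructed. We use the form of the definition which involves all subgroups of the defect group (Definition~\ref{isotypy:def}).

\begin{theorem}\label{isotypy:theorem}
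Let $B$ and $B'$ be isotypic blocks with abelian defect groups. Then the isomorphism $Z(B')\cong Z(B)$ given by the isotypy extends to an isomorphism of graded $\cO$-algebras $\HH^*(B')\cong\HH^*(B)$. Moreover $\HH^*(kB')\cong\HH^*(kB)$ as Gerstenhaber algebras.
\end{theorem}

So whenever a block with abelian defect groups is isotypic to its Brauer correspondent, it has the Hochschild cohomology predicted by Brou\'e's conjecture. In Corollary~\ref{unipotent:cor} we apply Theorem~\ref{isotypy:theorem} to unipotent blocks. We do not settle the analogue of Question~\ref{question}(b) for non-abelian defect groups. An isotypy does not relate the isometries attached to $Q$ and to $Q\langle x\rangle$ when $x$ normalizes $Q$ without centralizing it, and our construction would need congruences between them.

The paper is organized as follows. Section~\ref{sec:transfer} shows that identities between transfer maps can be tested on centres of centralizers. Theorems~\ref{power:theorem} and~\ref{rational:theorem} are proved in Section~\ref{sec:power}, and Theorem~\ref{isotypy:theorem} in Section~\ref{sec:isotypy}. Section~\ref{sec:applications} contains two applications. The classification of finite simple groups is not used.

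\section{Transfer maps and centres of centralizers}\label{sec:transfer}

In this section $\Lambda$ is $\ZZ_{(p)}$ or $\cO$, and $R$ is a commutative $\Lambda$-algebra. The tools come from the theory of Burnside rings. See~\cite{bd20} for spans of groupoids, \cite{bd12} for marks of bisets, \cite{hkr00} for characters defined by mapping groups into a groupoid, and~\cite{bo03} for the link between crossed Burnside rings and Hochschild cohomology.

All groupoids are finite, and a group is regarded as a groupoid with one object. For a groupoid $\cX$ we have
\[
H^*(\cX,R)=\bigoplus_x H^*(\Aut(x),R),
\]
where $x$ runs over the isomorphism classes of objects. If $X\act G$ is the action groupoid of a $G$-set $X$, then $H^*(X\act G,R)=H^*(G,RX)$. A functor $s$ induces a restriction map $s^*$. A faithful functor is equivalent to a finite covering, so also has a transfer map $s_!$. For a map of $G$-sets $X\to Y$, the transfer is induced by the linear map $RX\to RY$. Restriction and transfer are compatible with composition and cross products, and they satisfy the Mackey formula for homotopy pullback squares.

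A \emph{span} from $\cY$ to $\cX$ is a pair of faithful functors $\cY\xleftarrow{s}\cS\xrightarrow{t}\cX$. It acts on cohomology as $t_!s^*$. A \emph{correspondence} is a $\Lambda$-linear combination of spans, where equivalent spans are identified and disjoint union is identified with addition. Correspondences are composed by homotopy pullback, and we can form their direct products. Their action on cohomology respects both operations.

For a finite $p$-group $Q$, let $\cX^Q$ be the groupoid of functors $Q\to\cX$, and set
\[
M_Q(\cX):=H^0(\cX^Q,K).
\]
This is the space of $K$-valued functions on the isomorphism classes of such functors. The construction $\cX\mapsto\cX^Q$ preserves faithful functors, disjoint unions, products and homotopy pullbacks. Hence correspondences also act on the spaces $M_Q$, compatibly with composition and with the identification $M_Q(\cX\times\cY)=M_Q(\cX)\otimes_KM_Q(\cY)$.

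We make this action explicit for groups $A$ and $A'$. Call $U\leq A\times A'$ \emph{twisted diagonal} if both projections are injective on $U$. Such a subgroup gives a span $[U]$ from $A'$ to $A$, acting as $\Tr_U^A\Res_U^{A'}$, and every connected span is of this form. The \emph{mark} of $T=\sum_U\lambda_U[U]$ at a $p$-subgroup $\Delta\leq A\times A'$ is
\[
\mk_T(\Delta):=\sum_U\lambda_U\bigl|((A\times A')/U)^\Delta\bigr|.
\]
For $\phi\in M_Q(A')$ and a homomorphism $\alpha:Q\to A$, we have
\begin{equation}\label{marks:eqn}
(T\phi)(\alpha)=\frac1{|A'|}\sum_{\beta:Q\to A'}\mk_T\bigl((\alpha,\beta)(Q)\bigr)\,\phi(\beta).
\end{equation}
To see this, let $T=[U]$ and let $U_1$ be the image of $U$ in $A$. The left side is the sum of $\phi(\beta_a)$ over the cosets $aU_1$ fixed by $\alpha(Q)$, where $\beta_a$ is $a^{-1}\alpha a$ followed by $U_1\cong U\to A'$. The $A'$-orbits on $(A\times A')/U$ are regular and are indexed by $A/U_1$. Each point of the orbit indexed by a fixed coset $aU_1$ is fixed by $(\alpha,\beta)(Q)$ for exactly one $\beta$, and this $\beta$ is conjugate to $\beta_a$. The other orbits contribute nothing, and (\ref{marks:eqn}) follows.

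\begin{lemma}\label{detect:lemma}
Suppose two correspondences from $\cY$ to $\cX$ induce the same map $M_Q(\cY)\to M_Q(\cX)$ for every finite $p$-group $Q$. Then they induce the same map $H^*(\cY,R)\to H^*(\cX,R)$.
\end{lemma}

\begin{proof}
Let $T$ be their difference. Integers prime to $p$ are invertible in $R$, so restriction to a Sylow $p$-subgroup is injective on cohomology and transfer from a Sylow $p$-subgroup is surjective. Composing $T$ with these spans, for each pair of objects, we may assume that $\cX=A$ and $\cY=A'$ are $p$-groups.

Write $T=\sum\lambda_U[U]$ with the subgroups $U$ pairwise non-conjugate. If some coefficient is non-zero, choose $U$ of largest order with $\lambda_U\neq0$. Then $\mk_T(U)=\lambda_U[N_{A\times A'}(U):U]\neq0$. Take $Q=U$, let $\alpha$ and $\beta$ be the projections, and let $\phi$ be the characteristic function of the conjugacy class of $\beta$. By (\ref{marks:eqn}),
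\[
(T\phi)(\alpha)=\mk_T(U)/|C_{A'}(\beta(U))|\neq0,
\]
a contradiction. Hence $T=0$.
\end{proof}

To construct correspondences with prescribed marks we use a variant of the classical congruences for the Burnside ring (see~\cite[Chapter 1]{td79}).

\begin{lemma}\label{congruence:lemma}
Let $W$ be a finite group and $u\in Z(W)$ a $p$-element. Let $\nu$ be a conjugation invariant $K$-valued function on the $p$-subgroups of $W$ such that:
\begin{enumerate}[(i)]
\item $\nu(\Delta)=\nu(\Delta\langle u\rangle)$ for all $\Delta$;
\item $\sum_{n\in S}\nu(\Delta\langle n\rangle)\in|S|\cO$ whenever $u\in\Delta$ and $S\in\Syl_p(N_W(\Delta))$.
\end{enumerate}
Then $\nu$ is an $\cO$-linear combination of functions $\nu_U:\Delta\mapsto|(W/U)^\Delta|$, where each $U$ contains $u$ and is contained in a $p$-subgroup at which $\nu$ is non-zero.
\end{lemma}

\begin{proof}
If $u\in U$, then $\nu_U$ satisfies (i) because $u$ acts trivially on $W/U$. It satisfies (ii) by counting the orbits of $S$ on $(W/U)^\Delta$.

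Suppose $\nu\neq0$ and choose $U$ of largest order with $\nu(U)\neq0$. By (i) we have $u\in U$. Condition (ii) for $\Delta=U$ reads $|U|\nu(U)\in|S|\cO$, so $\lambda:=\nu(U)/[N_W(U):U]$ lies in $\cO$. The function $\nu-\lambda\nu_U$ satisfies (i) and (ii), vanishes at $U$, and differs from $\nu$ only at subgroups of conjugates of $U$. Repeating this step, we reach the zero function.
\end{proof}

Now let $\cL G:=G\act G$, for the conjugation action. By~\cite{sw99} there is an isomorphism of graded algebras
\[
\HH^*(RG)\cong H^*(G,RG)=H^*(\cL G,R),
\]
where the product on the right is the cup product followed by the multiplication $RG\otimes RG\to RG$. In other words, it is the cross product followed by the span
\[
\pi_G:\qquad \cL G\times\cL G\longleftarrow (G\times G)\act G\longrightarrow\cL G,
\]
whose right leg is $(g,h)\mapsto gh$. For a central idempotent $b$ of $RG$ we have $\HH^*(RGb)=b\HH^*(RG)$.

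A functor $Q\to\cL G$ is a pair $(\alpha,g)$, with $\alpha:Q\to G$ a homomorphism and $g\in C_G(\alpha(Q))$. Sending $\phi$ to the family of elements $\sum_g\phi(\alpha,g)g$ gives an identification
\begin{equation}\label{centres:eqn}
M_Q(\cL G)=\prod_{\alpha}Z\bigl(KC_G(\alpha(Q))\bigr),
\end{equation}
where $\alpha$ runs over representatives of the $G$-classes of homomorphisms. The span $\pi_G$ acts by summing $\phi(\alpha,g)\phi'(\alpha,h)$ over the pairs $g,h\in C_G(\alpha(Q))$ with a given product. So it induces the usual multiplication on the right side of (\ref{centres:eqn}). Note that the action of a correspondence on $\HH^0(\cO G)=Z(\cO G)$ is the restriction of its action on $M_1(\cL G)=Z(KG)$.

Finally we recall the BV operator $\nabla$ on $\HH^*(kG)$. For a central element $x$ of a group $C$, define $\nabla_x:H^n(C,k)\to H^{n-1}(C,k)$ by pulling back along $\ZZ\times C\to C$, $(i,c)\mapsto x^ic$, and taking the K\"unneth component in $H^1(\ZZ,k)\otimes H^{n-1}(C,k)$. By~\cite[Theorem 1.1]{bkl21}, $\nabla$ preserves each summand $H^*(C_G(g),k)$ of $H^*(\cL G,k)$ and acts on it as $\nabla_g$. In particular it is defined over $\FF_p$. By~\cite{tr08}, the Gerstenhaber bracket is, up to a sign depending on degrees,
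\begin{equation}\label{bv:eqn}
\nabla(aa')-\nabla(a)a'-(-1)^{|a|}a\nabla(a').
\end{equation}
It is a graded derivation in each variable.

\begin{lemma}\label{bv:lemma}
Let $C$ be finite and $x\in Z(C)$. Then $\nabla_x=\nabla_{x_p}$, and $\nabla_x$ commutes with restriction to, and transfer from, any subgroup containing $x$.
\end{lemma}

\begin{proof}
For $x,x'\in Z(C)$, pulling back to $\ZZ^2\times C$ and restricting to the diagonal of $\ZZ^2$ shows that $\nabla_{xx'}=\nabla_x+\nabla_{x'}$. Hence $\nabla_y=0$ for a $p'$-element $y$, which gives the first claim. If $x\in U\leq C$, then $\ZZ\times U$ is the preimage of $U$ under the surjection $\ZZ\times C\to C$. So pulling back commutes with restriction and transfer.
\end{proof}

\section{Power maps and Galois conjugate blocks}\label{sec:power}

Let $m$ be prime to $|G|$, and let $\gamma_m$ be the automorphism of the field of $|G|$th roots of unity which raises each of them to the $m$th power. We let $\gamma_m$ act on group algebras through coefficients. For $\chi\in\Irr(G)$, write $e_\chi$ for the corresponding central idempotent. The following is the degree zero case of Theorem~\ref{power:theorem}; see~\cite{cpw87} and~\cite[Proposition 3.5]{el19}.

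\begin{proposition}\label{centre:prop}
For all $\chi\in\Irr(G)$ we have $\zeta_m\gamma_m(e_\chi)=e_\chi$. In particular $\zeta_m$ is an algebra automorphism of $Z(KG)$.
\end{proposition}

\begin{proof}
We have $\zeta_m\gamma_m(e_\chi)=\frac{\chi(1)}{|G|}\sum_g\chi(g^{-m})g^m=e_\chi$. As $\gamma_m$ permutes the primitive central idempotents, so does the linear map $\zeta_m$.
\end{proof}

\begin{proofof}{Theorem~\ref{power:theorem}}
Localization of the coefficients commutes with the cohomology of a finite group, and an element of an abelian group is zero if it is zero after localizing at every prime. We may therefore assume that $R$ is a $\ZZ_{(p)}$-algebra.

The map $g\mapsto g^m$ defines an automorphism of the groupoid $\cL G$, and hence a span, which acts on cohomology as $\zeta_m$. On (\ref{centres:eqn}) this span acts as the $m$th power map of $C_G(\alpha(Q))$ in each factor. By Proposition~\ref{centre:prop}, applied to these centralizers, it is multiplicative. Thus the spans $\zeta_m\circ\pi_G$ and $\pi_G\circ(\zeta_m\times\zeta_m)$ agree on $M_Q(\cL G\times\cL G)$ for every $Q$. By Lemma~\ref{detect:lemma} they agree on cohomology. Evaluating on a cross product gives $\zeta_m(aa')=\zeta_m(a)\zeta_m(a')$. Finally $\zeta_m$ is bijective and fixes $1$.
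\end{proofof}

We can now carry out the descent.
\bigskip

\begin{proofof}{Theorem~\ref{rational:theorem}}
Let $\omega\in\cO$ be a root of unity of order $|G|_{p'}$. Let $\Gamma$ be the group of units $m$ modulo $|G|$ with $m\equiv1\pmod{|G|_p}$, identified with the Galois group of $\QQ(\omega)$ by $m\mapsto\gamma_m$. For $m\in\Gamma$, the map $\zeta_m$ identifies the summands of $H^*(\cL G,\FF_p)$ indexed by $g$ and $g^m$. These elements have the same $p$-part, so $\zeta_m$ commutes with $\nabla$ by Lemma~\ref{bv:lemma}.

Write $B=\cO Gb$. The idempotent $b$ is supported on $p$-regular elements, so its coefficients lie in $\QQ(\omega)$. By Proposition~\ref{centre:prop},
\begin{equation}\label{fixed:eqn}
\zeta_m\gamma_m(b)=b\qquad\text{for all }m\in\Gamma.
\end{equation}
So every Galois conjugate of $b$ has the form $\zeta_m(b)$ with $m\in\Gamma$, and (ii) follows from Theorem~\ref{power:theorem}.

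Equation (\ref{fixed:eqn}) also shows that $\Gamma$ permutes the coefficients of $b$. They are therefore integral at every prime above $p$, and so lie in $\ZZ_{(p)}[\omega]$. Let $(R_0,R)$ be $(\ZZ_{(p)},\cO)$ or $(\FF_p,k)$, and set $R_1:=R_0\otimes_\ZZ\ZZ[\omega]$. Since $p$ is unramified in $\QQ(\omega)$, the ring extension $R_1/R_0$ is Galois with group $\Gamma$. The maps $\gamma_m\otimes\zeta_m$ define a semilinear action of $\Gamma$ on
\[
A:=R_1\otimes_{R_0}\HH^*(R_0G)=\HH^*(R_1G).
\]
By Theorem~\ref{power:theorem} this is an action by graded ring automorphisms, and by (\ref{fixed:eqn}) it fixes $b$. Put $A_0:=(bA)^\Gamma$. Galois descent gives $R_1\otimes_{R_0}A_0\cong bA$. As $R$ is flat over $R_0$, we have $R\otimes_{R_1}A=\HH^*(RG)$, and hence
\[
R\otimes_{R_0}A_0\cong b\HH^*(RG)=\HH^*(RGb).
\]
When $R_0=\FF_p$ the action of $\Gamma$ commutes with $\nabla$, so $A_0$ is a BV subalgebra. This proves (i).
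\end{proofof}

Taking $m\in\Gamma$ with $m\equiv p\pmod{|G|_{p'}}$, we obtain an isomorphism from the Hochschild cohomology of $B$ to that of its Frobenius twist, which restricts on the centre to the map $\zeta_G$ of~\cite{el20}. So the analogue for Hochschild cohomology of the strong Frobenius number is always $1$.

\section{Isotypies between blocks with abelian defect groups}\label{sec:isotypy}

We refer to~\cite{li18} for Brauer pairs and fusion systems. Throughout this section $B=\cO Gb$ and $B'=\cO Hc$ are blocks with a common abelian defect group $P$. We fix maximal Brauer pairs $(P,b_P)$ and $(P,c_P)$ which define the same fusion system $\cF$ on $P$. For $Q\leq P$, let $b_Q$ and $c_Q$ be the blocks of $\cO C_G(Q)$ and $\cO C_H(Q)$ with $(Q,b_Q)\leq(P,b_P)$ and $(Q,c_Q)\leq(P,c_P)$. Since $P$ is abelian, it is a defect group of every $b_Q$ and $c_Q$, and the groups $\Aut_\cF(Q)\cong N_G(Q,b_Q)/C_G(Q)$ have order prime to $p$.

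Let $\chi$ be a class function on a group $X$, let $x\in X$ be a $p$-element and let $e$ be a block of $\cO C_X(x)$. We write $d^{(x,e)}\chi$ for the component in $e$ of the class function on $C_X(x)$ which sends $p$-regular $y$ to $\chi(xy)$ and vanishes elsewhere. Isotypies were introduced in~\cite{br90}. We use the following form of the definition (see~\cite{bp20,li18}).

\begin{definition}\label{isotypy:def}
An \textbf{isotypy} between $B'$ and $B$ is a family of perfect isometries $I_Q:\ZZ\Irr(c_Q)\to\ZZ\Irr(b_Q)$, for $Q\leq P$, whose $K$-linear extensions satisfy the following.
\begin{enumerate}
\item[(I1)] If $g\in G$ and $h\in H$ induce the same isomorphism $Q\to Q'$, with ${}^gb_Q=b_{Q'}$ and ${}^hc_Q=c_{Q'}$, then $I_{Q'}({}^h\chi)={}^gI_Q(\chi)$ for all $\chi$.
\item[(I2)] If $x\in P$ and $Q'=Q\langle x\rangle$, then $d^{(x,b_{Q'})}\circ I_Q=I_{Q'}\circ d^{(x,c_{Q'})}$.
\end{enumerate}
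\end{definition}

Fix an isotypy. We first spread it over all $p$-subgroups $\Delta$ of $G\times H$. Let $\Delta_1\leq G$ and $\Delta_2\leq H$ be the projections of $\Delta$. Call blocks $e$ of $\cO C_G(\Delta_1)$ and $f$ of $\cO C_H(\Delta_2)$ \emph{matched} if $(\Delta,e,f)$ is $G\times H$-conjugate to $(\Delta Q,b_Q,c_Q)$ for some $Q\leq P$, where $\Delta Q=\{(x,x):x\in Q\}$. In this case $I_Q$ transports to an isometry $I_{\Delta,e,f}:\ZZ\Irr(f)\to\ZZ\Irr(e)$, which is well defined by (I1). Set
\[
\mu_{\Delta,e,f}:=\sum_{\chi\in\Irr(f)}I_{\Delta,e,f}(\chi)\otimes\overline\chi,
\qquad
\mu_\Delta:=\sum_{(e,f)\text{ matched}}\mu_{\Delta,e,f}.
\]
These are virtual characters of $C_{G\times H}(\Delta)$, and $\mu_\Delta=0$ unless $\Delta$ is abelian and twisted diagonal. For a class function $\psi$ on $C_H(\Delta_2)$, put
\[
I_\Delta(\psi)(g):=\frac1{|C_H(\Delta_2)|}\sum_{h\in C_H(\Delta_2)}\mu_\Delta(g,h)\psi(h).
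\]
Thus $I_\Delta$ is the sum of the maps $I_{\Delta,e,f}$, each extended by zero on the other blocks.

The next identity is familiar for the characters of Brauer quotients of $p$-permutation modules, where it is used to produce isotypies (see~\cite{bx08,bp20}). We derive it in the opposite direction.

\begin{lemma}\label{coherent:lemma}
Let $u\in C_{G\times H}(\Delta)$ be a $p$-element and $\Delta':=\Delta\langle u\rangle$. Then $\mu_\Delta(uy)=\mu_{\Delta'}(y)$ for every $p$-regular $y\in C_{G\times H}(\Delta')$.
\end{lemma}

\begin{proof}
Write $u=(u_1,u_2)$, $X=C_G(\Delta_1)$ and $Y=C_H(\Delta_2)$. Let $e'$ and $f'$ be blocks of $\cO C_X(u_1)$ and $\cO C_Y(u_2)$, and let $e$ and $f$ be the blocks of $\cO X$ and $\cO Y$ induced from them. Let $\psi$ be a class function in $f'$ vanishing on $p$-singular elements. Let $\tilde\psi$ be the class function on $Y$ which is supported on the $p$-section of $u_2$ and satisfies $\tilde\psi(u_2y_2)=\psi(y_2)$ for $p$-regular $y_2\in C_Y(u_2)$. For $p$-regular $y_1\in C_X(u_1)$ we have
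\begin{align*}
I_\Delta(\tilde\psi)(u_1y_1)&=\frac1{|C_Y(u_2)|}\sum_{y_2}\mu_\Delta(u_1y_1,u_2y_2)\psi(y_2),\\
I_{\Delta'}(\psi)(y_1)&=\frac1{|C_Y(u_2)|}\sum_{y_2}\mu_{\Delta'}(y_1,y_2)\psi(y_2).
\end{align*}
As $f'$ varies, the functions $\psi$ span all class functions supported on $p$-regular elements. So it suffices to prove, for all $e'$, $f'$ and $\psi$, that
\begin{equation}\label{coherent:eqn}
d^{(u_1,e')}I_\Delta(\tilde\psi)=
\begin{cases}
I_{\Delta',e',f'}(\psi)&\text{if $e'$ and $f'$ are matched,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

By Brauer's second main theorem, $\tilde\psi$ lies in $f$, and only the component of $I_\Delta(\tilde\psi)$ in $e$ contributes to the left side. If $e'$ and $f'$ are matched, then so are $e$ and $f$. Hence both sides vanish unless $e$ and $f$ are matched, and we may assume that $(\Delta,e,f)=(\Delta Q,b_Q,c_Q)$. Conjugating by $X\times Y$, we may also assume that $u_1,u_2\in P$, $e'=b_{Q_1}$ and $f'=c_{Q_2}$, where $Q_i=Q\langle u_i\rangle$. By (I2), the left side of (\ref{coherent:eqn}) is
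\[
I_{Q_1}\bigl(d^{(u_1,c_{Q_1})}\tilde\psi\bigr).
\]

If $(u_1,c_{Q_1})$ and $(u_2,c_{Q_2})$ are $Y$-conjugate, we may take $u_1=u_2$, and then both sides equal $I_{Q_1}(\psi)$. Otherwise $d^{(u_1,c_{Q_1})}\tilde\psi=0$, and we must check that $e'$ and $f'$ are not matched. If they were, there would be isomorphisms $Q_1\to Q'$ and $Q_2\to Q'$ in $\cF$ which agree on $Q$ and send $u_1$ and $u_2$ to the same element. This gives an isomorphism $Q_1\to Q_2$ in $\cF$ which is the identity on $Q$ and sends $u_1$ to $u_2$. Since $\cF$ is the fusion system of $c$, it is induced by an element of $Y$ conjugating $(u_1,c_{Q_1})$ to $(u_2,c_{Q_2})$, a contradiction.
\end{proof}

We now turn the values of the $\mu_\Delta$ into the marks of a correspondence, taking $\Lambda=\cO$. For $g\in G$ and $h\in H$, the components of $\cL G$ and $\cL H$ containing $g$ and $h$ are equivalent to the groups $C_G(g)$ and $C_H(h)$.

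\begin{proposition}\label{construct:prop}
There is a correspondence $T$ from $\cL H$ to $\cL G$ whose component from $C_H(h)$ to $C_G(g)$ has mark $\mu_\Delta(g^{-1},h^{-1})$ at each $p$-subgroup $\Delta$. This component is an $\cO$-linear combination of spans $[U]$ with $(g_p,h_p)\in U$.
\end{proposition}

\begin{proof}
Fix class representatives $g$ and $h$, and let $W=C_G(g)\times C_H(h)$. Write $(g^{-1},h^{-1})=uy$, where $u$ is the $p$-part and $y$ the $p'$-part. Both are central in $W$. For a $p$-subgroup $\Delta\leq W$, put $\nu(\Delta):=\mu_\Delta(uy)$. This is conjugation invariant and supported on twisted diagonal subgroups, so it is enough to verify the hypotheses of Lemma~\ref{congruence:lemma}. By Lemma~\ref{coherent:lemma} we have $\nu(\Delta)=\mu_{\Delta\langle u\rangle}(y)$, which gives (i).

For (ii), let $u\in\Delta$ and $S\in\Syl_p(N_W(\Delta))$. We may assume that $\Delta$ is abelian and twisted diagonal, since otherwise every term vanishes. Put $S_0:=C_S(\Delta)$. If $n\in S\setminus S_0$, then $\Delta\langle n\rangle$ is non-abelian and $\nu(\Delta\langle n\rangle)=0$. By Lemma~\ref{coherent:lemma} again,
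\[
\sum_{n\in S}\nu(\Delta\langle n\rangle)=\sum_{n\in S_0}\mu_\Delta(ny)=\sum_{(e,f)\text{ matched}}\ \sum_{n\in S_0}\mu_{\Delta,e,f}(ny).
\]
Each inner sum lies in $|S_0|\cO$, because $\mu_{\Delta,e,f}$ restricts to a virtual character of $S_0\times\langle y\rangle$. The group $S$ permutes the matched pairs, normalizes $S_0$ and centralizes $y$, so the inner sums are constant on its orbits.

Suppose $n=(n_1,n_2)\in S$ fixes a matched pair $(e,f)$. Then $n_1$ is a $p$-element of $N_G(\Delta_1,e)$. As $N_G(\Delta_1,e)/C_G(\Delta_1)$ is a $p'$-group, $n_1$ centralizes $\Delta_1$. Since $\Delta\to\Delta_1$ is injective, $n\in S_0$. Conversely $S_0$ fixes every pair. So all orbits have length $[S:S_0]$, and the sum lies in $|S|\cO$.
\end{proof}

\begin{proofof}{Theorem~\ref{isotypy:theorem}}
Let $T$ be as in Proposition~\ref{construct:prop}, and let $T'$ be the correspondence from $\cL G$ to $\cL H$ obtained in the same way from the inverse isometries $I_Q^{-1}$, which also satisfy (I1) and (I2).

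We first compute their action on (\ref{centres:eqn}). Let $Q$ be any finite $p$-group. Summing (\ref{marks:eqn}) over the components of $\cL H$ gives
\[
(T\phi)(\alpha,g)=\sum_\beta\frac1{|C_H(\beta(Q))|}\sum_{h\in C_H(\beta(Q))}\mu_{(\alpha,\beta)(Q)}(g^{-1},h^{-1})\,\phi(\beta,h),
\]
where $\beta$ runs over representatives of the $H$-classes of homomorphisms $Q\to H$.

The primitive idempotents of $M_Q(\cL H)$ are the $e_\chi$, for $\beta$ as above and $\chi\in\Irr(C_H(\beta(Q)))$. As a class function, $e_\chi$ is a multiple of $\overline\chi$. Let $f$ be the block containing $\chi$. If $(\beta(Q),f)$ is not a $c$-Brauer pair, then $T(e_\chi)=0$. Now the $H$-classes of pairs $(\beta,f)$ for which $(\beta(Q),f)$ is a $c$-Brauer pair are parametrized by the homomorphisms $Q\to P$ up to $\cF$-isomorphism, and the same holds for $G$ and $b$. So for such a pair there is, up to $G$-conjugacy, exactly one $(\alpha,e)$ such that $e$ and $f$ are matched for $\Delta=(\alpha,\beta)(Q)$. Writing $I_{\Delta,e,f}(\chi)=\pm\chi'$ with $\chi'$ irreducible, we see that $T$ sends $\overline\chi$ to $\pm\overline{\chi'}$ and that $T'$ sends it back. Thus:
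\begin{itemize}
\item $T$ sends each primitive idempotent to a multiple of a primitive idempotent, and the images of distinct primitive idempotents have product zero;
\item $T'T$ and $TT'$ act as multiplication by idempotents, which for $Q=1$ are $c$ and $b$ respectively.
\end{itemize}
Checking on primitive idempotents, we deduce that for $a_1,a_2,a_3\in M_Q(\cL H)$,
\begin{equation}\label{identities:eqn}
T(a_1a_2)\,T(a_3)=T(a_1)\,T(a_2a_3),\qquad T'T(a_1a_2)=T'T(a_1)\,a_2,
\end{equation}
and similarly for $TT'$. Each of these identities compares two correspondences built from $T$, $T'$, $\pi_G$ and $\pi_H$. By Lemma~\ref{detect:lemma}, they also hold for $a_1,a_2,a_3\in\HH^*(RH)$, where $R$ is $\cO$ or $k$, and the identity for $TT'$ holds in $\HH^*(RG)$.

Putting $a_1=1$ in the second identity shows that $T'T$ is multiplication by $c$. Likewise $TT'$ is multiplication by $b$. Hence $bT(a)=T(ca)$ for all $a$, and $T$ restricts to a graded linear isomorphism $\HH^*(RHc)\to\HH^*(RGb)$. Let $z:=T(1)=T(c)\in Z(RGb)$. Putting $a_3=1$ in the first identity gives
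\[
T(a_1)T(a_2)=z\,T(a_1a_2).
\]
Taking $a_1=a_2=T'(b)$ shows that $z$ is a unit of $Z(RGb)$. Therefore
\[
\theta:=z^{-1}T:\HH^*(RHc)\longrightarrow\HH^*(RGb)
\]
is an isomorphism of graded $R$-algebras. For $R=\cO$, its extension to $K$ in degree zero sends $e_\chi$ to $e_{\chi'}$, where $I_1(\chi)=\pm\chi'$. This is the isomorphism of centres given by the isotypy.

It remains to treat the bracket when $R=k$. The component of $T$ from $C_H(h)$ to $C_G(g)$ is a combination of maps $\Tr_U^{C_G(g)}\Res_U^{C_H(h)}$ with $(g_p,h_p)\in U$. By Lemma~\ref{bv:lemma}, $T$ commutes with the BV operators. Hence $\theta\nabla=\nabla'\theta$, where $\nabla'(a):=z^{-1}\nabla(za)$. Since $\nabla(z)=0$, the operator $\nabla'-\nabla$ is, up to sign, $z^{-1}$ times the bracket with $z$. This is a graded derivation, so $\nabla'$ and $\nabla$ give the same expression (\ref{bv:eqn}). Thus $\theta$ preserves the Gerstenhaber bracket.
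\end{proofof}

\section{Unipotent blocks and a finiteness result}\label{sec:applications}

Let $\mathbf G$ be a simple algebraic group with a Frobenius endomorphism $F$ defining an $\FF_q$-structure. Suppose that $p\geq5$ divides neither $q$ nor the order of the Weyl group, and let $d$ be the order of $q$ modulo $p$. Brou\'e, Malle and Michel~\cite[Theorem 5.24]{bmm93} showed that the unipotent blocks of $\cO\mathbf G^F$ are labelled by the classes of unipotent $d$-cuspidal pairs $(\mathbf L,\lambda)$. They also showed that the block $B$ labelled by $(\mathbf L,\lambda)$ is isotypic to $\cO(P\rtimes E)$, where
\[
P\in\Syl_p(Z(\mathbf L)^F),\qquad E=N_{\mathbf G^F}(\mathbf L,\lambda)/\mathbf L^F.
\]
For every $Q\leq P$ the centralizer $C_{\mathbf G}(Q)$ is a $d$-split Levi subgroup. The isometries for these centralizers all come from the single conjugation invariant family of~\cite[Theorem 3.2]{bmm93}, so they form an isotypy in the sense of Definition~\ref{isotypy:def}. Theorem~\ref{isotypy:theorem} therefore gives:

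\begin{corollary}\label{unipotent:cor}
With this notation, $\HH^*(B)\cong\HH^*(\cO(P\rtimes E))$ as graded $\cO$-algebras, and $\HH^*(kB)\cong\HH^*(k(P\rtimes E))$ as Gerstenhaber algebras. In particular $\HH^1(kB)\cong\HH^1(k(P\rtimes E))$ as Lie algebras.
\end{corollary}

Our second application is also a consequence of~\cite{oa26}, but Theorem~\ref{rational:theorem} gives a short proof independent of Donovan's conjecture.

\begin{corollary}
There are only finitely many isomorphism classes of graded algebras $\HH^*(kB)$, as $B$ runs over the blocks of finite groups of a given defect.
\end{corollary}

\begin{proof}
By~\cite{kl12}, the degrees of generators and relations of $\HH^*(kB)$, and its dimension in each degree, are bounded in terms of the defect. So the algebra is determined by a truncation of bounded degree and bounded dimension. By Theorem~\ref{rational:theorem}, this truncation has a homogeneous basis with structure constants in $\FF_p$.
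\end{proof}

Finally, we remark that by~\cite{eil22} a Galois orbit of blocks can contain arbitrarily many Morita equivalence classes over $k$. By Theorem~\ref{rational:theorem}, the BV algebra $\HH^*(kB)$ is the same for all of them.

\end{document}
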